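\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\operatorname{Sym}^2(\R^n)}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\vf}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\Thm}[2]{\medskip\noindent{\bf THEOREM #1.} {\sl #2}\par\medskip}
\newcommand{\Lem}[2]{\medskip\noindent{\bf Lemma #1.} {\sl #2}\par\medskip}
\newcommand{\Defn}[1]{\medskip\noindent{\bf Definition #1.}}
\newcommand{\Rem}[1]{\medskip\noindent{\bf Remark #1.}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }

\title[Removable singularities by first contact]{Removable Singularities for Subequations\\ by First Contact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\bf Abstract}\medskip

Harvey and Lawson proved that when a subequation $F$ on a manifold has a
monotonicity cone $M$, closed $M$-polar sets are removable for $F$-subharmonic
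functions which are locally bounded above, and for $F$-harmonic functions which
are continuous. We prove this theorem directly from the definition of a
subsolution, by maximizing one quotient. No family of subsolutions is formed, and
no envelope or stability theorem is needed. We also give a short self-contained
derivation of its main application: for a pure second-order subequation whose
monotonicity cone has Riesz characteristic $p$, closed sets of $(p-2)$-capacity
zero are removable, and in particular so are those of locally finite Hausdorff
$(p-2)$-measure.

\bigskip
\centerline{\bf TABLE OF CONTENTS}\medskip

\qquad 1. Introduction.\par
\qquad 2. Subequations, Polar Sets and Barriers.\par
\qquad 3. Removability by First Contact.\par
\qquad 4. The Dual Subequation and Harmonics.\par
\qquad 5. Sets of Riesz Capacity Zero.

\section{Introduction}

\noindent{\bf Background.}
A classical subharmonic function which is bounded above extends across a closed
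polar set $E=\{\psi=-\infty\}$. The traditional proof adds $\epsilon\psi$ to the
function and then lets $\epsilon$ go to zero. Harvey and Lawson \cite{HL} found
the hypothesis under which this survives for fully nonlinear, arbitrarily
degenerate equations. The subequation $F$ should satisfy $F+M\subset F$ for a
convex cone subequation $M$, and $\psi$ should be $M$-subharmonic. Their main
result, Theorems 6.1 and 7.1 of \cite{HL}, has the following two parts. (The terms
are defined in Sections 2 and 4.)

\Thm{3.1}{Let $F$ be an $M$-monotone subequation on a manifold $X$, and let
$E\subset X$ be closed and locally $C^\infty$ $M$-polar. If $u$ is
$F$-subharmonic on $X-E$ and locally bounded above across $E$, then its canonical
extension $U$ is $F$-subharmonic on $X$.}

\Thm{4.1}{Assume in addition that $E$ has no interior. Then every $u\in C(X)$
which is $F$-harmonic on $X-E$ is $F$-harmonic on $X$.}

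The purpose of this note is to give a simpler proof. The argument in \cite{HL}
shows that each $U+\epsilon\psi$ is a subsolution on $X$, identifies $U$ as the
regularized upper envelope of this family, and quotes the theorem that such
envelopes are subsolutions (\cite[Theorem 2.6]{DDR}; compare
\cite[Lemma 4.2]{CIL}). The analysis lies in the quoted theorem. To prove it one
selects points and members of the family which approximate the envelope, moves
the test function until it touches each selected member, and then shows that the
contact points and the contact values both converge.

Here we do not choose $\epsilon$ at all. We push the test function $\vf$ down by a
prescribed amount $\eta$, setting $\vf_\eta=\vf+|x|^4-\eta$, and maximize
\[
\frac{u-\vf_\eta}{|\psi|}.
\]
The maximum value $t$ is the first parameter at which the graph of
$\vf_\eta-t\psi$, descending from above, meets the graph of $u$. The contact point
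lies off $E$ and satisfies $|x|^4<\eta$, and monotonicity puts the jet of
$\vf_\eta$ itself in $F$ there. Since $F$ is closed, this is the whole proof. It
uses so little about $F$ that it applies to the dual $\wt F$ as well, and
Theorem 4.1 follows without the duality theory of \cite{DDR}.

The principal application in \cite{HL} is its Theorem A, which we also prove.

\Thm{5.1}{Let $F\subset\Sym$ be a subequation with a monotonicity cone $M\neq\Sym$
of Riesz characteristic $p\ge2$. Let $E$ be a closed subset of an open set
$X\subset\R^n$ which has locally finite Hausdorff $(p-2)$-measure or, more
generally, $(p-2)$-capacity zero. Then the conclusions of Theorems 3.1 and 4.1
hold for $E$.}

In \cite{HL} this is reached through the cones $\mathcal P_p$, the theorem from
\cite{pPSH} which decides when $\mathcal P_p\subset M$, and two theorems on Riesz
potentials from \cite{Lan}. We bypass the cones, because the Hessian of a Riesz
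potential is visibly an integral of elements of $M$. The two facts about potentials
are proved in a paragraph each. Thus the entire note depends only on calculus and
basic measure theory.

\medskip
\noindent{\bf Earlier Work and Sources.}
The three theorems, and the use of $\psi$ together with monotonicity, are due to
Harvey and Lawson (see also their survey \cite{Survey}). They credit
Caffarelli, Li and Nirenberg \cite{CLN} as an inspiration. For equations with
Pucci-type structure, related theorems were obtained from extended maximum
principles by Amendola, Galise and Vitolo \cite{AGV} and by Galise and Vitolo
\cite{GV}.

Dividing by a barrier is an old device in the linear theory of maximum principles
and Phragm\'en--Lindel\"of theorems (see \cite[Chapter 2]{PW}), and the
perturbation $|x|^4$ is standard in viscosity theory. Our contribution is to use
the quotient, at the level of test functions, in place of the envelope theorem.
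The two lemmas of Section 5 are classical. The proof of Lemma 5.2 is the
Cauchy--Schwarz form of the energy method \cite[\S4.3]{MP}. Lemma 5.3 is Evans'
theorem \cite{Ev}, which we obtain by applying the Gauss--Frostman variation
(see \cite{Fu}) to a truncated kernel, so that no exceptional sets appear.

\section{Subequations, Polar Sets and Barriers}

We use the definitions of \cite{HL}. Let $J^2(X)$ be the bundle of 2-jets on a
manifold $X$. In coordinates the jet of a $C^2$ function $\vf$ at $x$ is
$J_x\vf=(\vf(x),D_x\vf,D^2_x\vf)$. A {\bf test function} at $x$ for an upper
semi-continuous function $u$ with values in $[-\infty,\infty)$ is a $C^2$ function
$\vf$ with $u\le\vf$ near $x$ and $u(x)=\vf(x)$. Given a closed set
$F\subset J^2(X)$, we call $u$ {\bf $F$-subharmonic} if $J_x\vf\in F$ whenever
$\vf$ is a test function for $u$ at $x$.

A closed set $F$ with non-empty fibres is a {\bf subequation} if it satisfies
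{\bf positivity}, that is, if it is preserved by adding jets $(0,0,A)$ with
$A\ge0$. If $M$ is a subequation whose fibres are convex cones with vertex $0$,
and $F_x+M_x\subset F_x$ for every $x$, then $M$ is a {\bf monotonicity cone} for
$F$, and $F$ is {\bf $M$-monotone}.

Let $E\subset X$ be closed. If $u$ is upper semi-continuous on $X-E$ and bounded
above near each point of $E$, its {\bf canonical extension} is
\begin{equation}\label{ext}
U(x)\ =\ \lim_{r\to0}\ \sup_{B(x,r)-E}u, \qquad\text{where } \sup\emptyset=-\infty .
\end{equation}
This function is upper semi-continuous on $X$ and equals $u$ on $X-E$.

\Defn{2.1} A {\bf smooth polar function} for $E$ on an open set $Y\subset X$ is an
upper semi-continuous function $\psi:Y\to[-\infty,\infty)$ which is smooth on $Y-E$
and has $\{\psi=-\infty\}=E\cap Y$. The set $E$ is {\bf locally $C^\infty$
$M$-polar} if near each of its points it has a smooth polar function which is
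$M$-subharmonic.

\medskip
Only one consequence of this hypothesis will be used, and we give it a name.

\Defn{2.2} A smooth polar function $\psi$ on $Y$ is a {\bf barrier} for a closed
set $F\subset J^2(X)$ if
\begin{equation}\label{bar}
F_x+tJ_x\psi\ \subset\ F_x\qquad\text{for all } t>0 \text{ and } x\in Y-E .
\end{equation}

If $F$ is $M$-monotone, every $M$-subharmonic smooth polar function is a barrier
for $F$. Indeed, off $E$ the function $\psi$ is a test function for itself, so
$tJ_x\psi\in M_x$.

\section{Removability by First Contact}

\Thm{3.1}{Let $F$ be an $M$-monotone subequation on a manifold $X$, and let
$E\subset X$ be closed and locally $C^\infty$ $M$-polar. If $u$ is
$F$-subharmonic on $X-E$ and locally bounded above across $E$, then its canonical
extension $U$ is $F$-subharmonic on $X$.

More generally, this holds for any closed set $F\subset J^2(X)$ which has a barrier
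near each point of $E$.}

\pf
Let $\vf$ be a test function for $U$ at a point of $E$; the other points need no
discussion. Choose coordinates centered at this point, a barrier $\psi$, and a
closed ball $B=\{|x|\le r\}$ on which $U\le\vf$ and $\psi<0$. For $0<\eta<r^4$ set
\[
\vf_\eta\ =\ \vf+|x|^4-\eta
\qquad\text{and}\qquad
q\ =\ \frac{u-\vf_\eta}{|\psi|}\quad\text{on } B-E .
\]
The function $q$ is upper semi-continuous. It is positive somewhere, by \eqref{ext}
and the inequality $U(0)>\vf_\eta(0)$. Since $u\le\vf$,
\begin{equation}\label{q}
q\ \le\ \frac{\eta-|x|^4}{|\psi|}.
\end{equation}
So for $c>0$ the set $\{q\ge c\}$ lies in $B\cap\{\psi\ge-\eta/c\}$, which is a
compact subset of $B-E$. Hence $q$ attains a maximum $t>0$ at some point $x_\eta$.
By \eqref{q} we have $|x_\eta|^4<\eta$, so $x_\eta$ is interior to $B$.

Clearing the denominator gives $u\le\vf_\eta-t\psi$ on $B-E$, with equality at
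$x_\eta$. Thus $\vf_\eta-t\psi$ is a test function for $u$ at $x_\eta$, and by
\eqref{bar}
\[
J_{x_\eta}\vf_\eta\ =\ J_{x_\eta}(\vf_\eta-t\psi)+tJ_{x_\eta}\psi\ \in\ F .
\]
As $\eta\to0$ the left side tends to $J_0(\vf+|x|^4)=J_0\vf$. Since $F$ is closed,
$J_0\vf\in F$. \qed

\Rem{3.2} The set $E$ may have interior, and $F$ may depend on all the jet
variables. Neither positivity of $F$ nor convexity of $M$ was used.

\Rem{3.3} The equality $E=\{\psi=-\infty\}$ was needed to make $q$ positive
somewhere, and it cannot be weakened to an inclusion. On $\mathbb C^2$ let $F$
require the complex Hessian to have an eigenvalue $\ge0$. The plurisubharmonic cone
is a monotonicity cone for $F$. The characteristic function $u$ of $\{w=0\}$ is
$F$-subharmonic, because it is constant on each line $w=\text{const}$. The disk
$E=\{w=0,\ |z|\le1\}$ lies in $\{\log|w|=-\infty\}$, and the canonical extension of
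$u$ from the complement of $E$ is the characteristic function of
$\{w=0,\ |z|\ge1\}$. With $\rho=|z|^2-1$, this extension has the test function
$1+\rho-\rho^2-|w|^2$ at $(1,0)$, whose complex Hessian there is $-I$. So it is not
$F$-subharmonic. This should be kept in mind when reading \cite[Theorem 8.1]{HL},
where inclusions are allowed. That variant, with its non-smooth polar functions,
is not treated here.

\section{The Dual Subequation and Harmonics}

The {\bf dual} of $F$ is the closed set $\wt F=\{J:-J\notin\Int F\}$, where the
interior is taken in $J^2(X)$. A function $u$ is {\bf $F$-harmonic} if $u$ is
$F$-subharmonic and $-u$ is $\wt F$-subharmonic.

\Thm{4.1}{Let $F$ be an $M$-monotone subequation on $X$, and let $E\subset X$ be
closed, locally $C^\infty$ $M$-polar, and without interior. Then every $u\in C(X)$
which is $F$-harmonic on $X-E$ is $F$-harmonic on $X$.}

\pf
A barrier $\psi$ for $F$ is also a barrier for $\wt F$. To see this, note that
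translation by $tJ\psi$ is a homeomorphism of $J^2(Y-E)$ which maps $F$ into $F$,
and therefore maps $\Int F$ into $\Int F$. So $-(J+tJ_x\psi)\in\Int F$ implies
$-J\in\Int F$. The contrapositive is \eqref{bar} for $\wt F$.

Since $u$ is continuous and $X-E$ is dense, $u$ and $-u$ are the canonical
extensions of their restrictions to $X-E$. Apply Theorem 3.1 to $u$ with $F$, and
to $-u$ with $\wt F$. \qed

\section{Sets of Riesz Capacity Zero}

Now let $F,M\subset\Sym$ be pure second-order subequations, with $M$ a monotonicity
cone for $F$. We assume $M\ne\Sym$, since otherwise $F=\Sym$ and there is no
equation. Let $P_e$ be the orthogonal projection onto the line through a unit
vector $e$. The {\bf Riesz characteristic} of $M$ is
\[
p\ =\ \sup\{a : I-aP_e\in M\ \text{ for all unit vectors } e\}.
\]
We have $p\le n$. Otherwise, averaging over an orthonormal basis would put a
negative multiple of $I$ in $M$, and positivity would give $M=\Sym$. Since $M$ is
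closed,
\begin{equation}\label{riesz}
I-pP_e\ \in\ M\qquad\text{for all unit vectors } e .
\end{equation}
The size hypotheses below are of interest only for $p\ge2$ (compare
\cite[Remark 9.3]{HL}), and we assume this. Put $s=p-2$ and
\[
k(x)=|x|^{-s}\ \ \text{if } s>0,\qquad k(x)=-\log|x|\ \ \text{if } s=0,
\qquad k(0)=+\infty .
\]
The {\bf energy} of a measure $\mu$ is
$\mathcal E(\mu)=\iint k(x-y)\,d\mu(x)\,d\mu(y)$. A set has {\bf $s$-capacity zero}
if every probability measure supported in a compact subset of it has infinite
energy. Hausdorff measure $\mathcal H^s$ is normalized using the sums
$\sum(\operatorname{diam}A_i)^s$, and $\mathcal H^0$ is counting measure.

\Thm{5.1}{With $F$, $M$ and $p\ge2$ as above, let $E$ be a closed subset of an open
set $X\subset\R^n$ which has locally finite Hausdorff $(p-2)$-measure or, more
generally, $(p-2)$-capacity zero. Then $E$ is locally $C^\infty$ $M$-polar and has
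no interior. Hence the conclusions of Theorems 3.1 and 4.1 hold for $E$.}

The first lemma justifies the words ``more generally'', and the second supplies the
polar function.

\Lem{5.2}{A compact set $K$ with $\mathcal H^s(K)<\infty$ has $s$-capacity zero.}

\pf
Suppose a probability measure $\mu$ on $K$ has finite energy. Then $\mu\times\mu$
gives no mass to the diagonal, so $\mu$ has no atoms. If $s=0$ this is already
absurd, because $K$ is finite. If $s>0$, fix $C>\mathcal H^s(K)$. Given $\delta>0$,
partition $K$ into countably many Borel sets $A_i$ with diameters $d_i\le\delta$ and
$\sum d_i^s\le C$. Discard those with $d_i=0$, which carry no mass. By the
Cauchy--Schwarz inequality,
\[
1=\Big(\sum\mu(A_i)\Big)^2\le C\sum\frac{\mu(A_i)^2}{d_i^s}
\le C\iint_{|x-y|\le\delta}k(x-y)\,d\mu(x)\,d\mu(y).
\]
The right side tends to $0$ with $\delta$ by dominated convergence, a
contradiction. \qed

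\Lem{5.3. (Evans)}{A non-empty compact set $K$ with diameter less than $1$ and
$s$-capacity zero carries a probability measure $\mu$ such that $k*\mu=+\infty$ at
every point of $K$.}

\pf
Note that $k(x-y)>0$ for $x,y\in K$. Let $\mathcal E_j$ be the energy for the
continuous kernel $k_j=\min(k,j)$. By weak compactness, $\mathcal E_j$ attains its
minimum $m_j$ over the probability measures on $K$ at some $\mu_j$. For $x\in K$,
the derivative of $\mathcal E_j((1-t)\mu_j+t\delta_x)$ at $t=0$ equals
$2(k_j*\mu_j(x)-m_j)$, and it is non-negative by minimality. Therefore
\[
k*\mu_j\ \ge\ k_j*\mu_j\ \ge\ m_j\qquad\text{everywhere on } K .
\]
The $m_j$ are unbounded. For suppose $m_j\le C$ for all $j$, and let $\nu$ be the
weak limit of a subsequence of the $\mu_j$. Since
$\mathcal E_i(\mu_j)\le m_j\le C$ for $j\ge i$, we get $\mathcal E_i(\nu)\le C$ for
every $i$. Monotone convergence then gives $\mathcal E(\nu)\le C$, contrary to the
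hypothesis. So we can choose $j(\ell)$ with $m_{j(\ell)}\ge2^\ell$, and take
$\mu=\sum_{\ell\ge1}2^{-\ell}\mu_{j(\ell)}$. \qed

\medskip
\noindent{\bf Proof of Theorem 5.1.}
By Lemma 5.2, $E$ has $s$-capacity zero under either hypothesis. It has no interior,
because $s<n$ and so Lebesgue measure on a ball has finite energy.

About a given point of $E$ take an open ball $Y$ of diameter less than $1$ with
$\overline Y\subset X$. Let $\mu$ be the measure which Lemma 5.3 provides for
$K=E\cap\overline Y$, and set $\psi=-k*\mu$ on $Y$. This function is upper
semi-continuous by Fatou's lemma. It is $-\infty$ on $E\cap Y$, and it is finite and
smooth on $Y-E$, where
\[
D^2_x\psi\ =\ c\int\frac{I-pP_{e(x,y)}}{|x-y|^{p}}\,d\mu(y),
\qquad e(x,y)=\frac{x-y}{|x-y|}.
\]
Here $c=s$ if $s>0$, and $c=1$ if $s=0$. By \eqref{riesz} the integrand lies in the
closed convex cone $M$, so $D_x^2\psi\in M$. By positivity the same is true of the
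Hessian of any test function for $\psi$ at $x$, and at points of $E$ there are no
test functions. Thus $\psi$ is an $M$-subharmonic smooth polar function for $E$ on
$Y$. \qed

\Rem{5.4} The function $\psi$ does not depend on $F$. The same proof therefore
covers every variable-coefficient subequation which has $\R\times\R^n\times M$ as a
monotonicity cone.

\end{document}
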